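\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\LP}{\mathbb{LP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ox}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

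\title{Limit linear series and degenerations of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scheme of divisors that Esteves and Osserman attach to an exact
limit linear series, for nodal curves with any number $n$ of smooth components.
For a series of dimension $r$ we show that this scheme is always connected and
Cohen--Macaulay, with the multigraded Hilbert function of the diagonal in
$(\IP^r)^n$. We then determine when it is necessarily a flat degeneration of
$\IP^r$: this happens precisely if $n\le3$, or $r\le1$, or $r=2$ and $n\le8$,
with $8$ replaced by $6$ in characteristic $2$. We also show that linked
projective spaces need not be degenerations of the diagonal, answering a
question of De Le\'on, Esteves and Vital.
\end{abstract}

\maketitle

\section{Introduction}

The divisors of a linear series of dimension $r$ on a smooth curve form a
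$\IP^r$ inside a fiber of the Abel map. Esteves and Osserman \cite{EO} found the
corresponding object for two smooth curves meeting at one node. They attach a
reduced scheme of divisors $\IP(\g)$ to each exact limit linear series $\g$ in the
sense of \cite{Os}. Their main theorem says that $\IP(\g)$ is connected and
Cohen--Macaulay of pure dimension $r$, has the Hilbert polynomial of the diagonal
in $\IP^r\times\IP^r$, and is a flat degeneration of $\IP^r$. This holds whether
or not $\g$ is a limit of linear series.

The proof depends on diagonalizing all the maps of $\g$ at once, which is not
possible in general when there are more components. Mu\~noz \cite{Mu} treated
three-component curves of compact type when $\g$ extends a refined series. For
any number of components, Esteves, Santos and Vital \cite{ESV} introduced linked
nets and their linked projective spaces; the linked projective space of $\g$ maps
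onto $\IP(\g)$. These spaces have the Chow class of the diagonal \cite{ED} and, by
a recent theorem of De Le\'on, Esteves and Vital \cite{DEV}, its Hilbert
polynomial. The problem left open in \cite{DEV} is whether they are always flat
degenerations of the diagonal.

Our purpose is to find the exact range of validity of the theorem of \cite{EO}.
The answer is Theorem \ref{main}. On a nodal curve with $n$ smooth components,
$\IP(\g)$ is always connected, and its multihomogeneous coordinate ring is
Cohen--Macaulay with the Hilbert function of the diagonal. It is a flat
degeneration of $\IP^r$ if $n\le3$, if $r\le1$, or if $r=2$ and $n\le8$ ($n\le6$
in characteristic $2$). For every other pair $(n,r)$, every such curve carries an
exact series for which $\IP(\g)$ is not a flat degeneration of $\IP^r$, even as an
abstract scheme. We show in Corollary \ref{cor:LP} that the same dichotomy holds
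for the linked projective spaces of these series. In particular, the question of
\cite{DEV} has a negative answer.

Finally, we describe some related work. Our computation of the Hilbert function
uses the monomial ideal studied by Conca \cite{Co} and by Cartwright and Sturmfels
\cite{CS}, and the multidegree argument that the latter credit to Brion. Given
that computation, the case $r=1$ also follows from Theorem 4.1 of \cite{CS}. The
bounds above have precedents in other moduli problems. Lafforgue's
compactification of $\mathrm{PGL}_{r+1}^n/\mathrm{PGL}_{r+1}$ is smooth over a
toric stack if $n\le3$ or $r=1$, but not for $n\ge4$ and $r\ge3$
\cite{La1,La2}; Proposition \ref{prop:small} is the counterpart of his smoothness
theorem. Hacking, Keel and Tevelev found nonsmoothable stable arrangements of nine
lines \cite[\S7]{HKT}, whereas Corey \cite{Cor} and Corey and Luber \cite{CL} proved
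that the initial degenerations of the open Grassmannians of $3$-planes in
$\mathbb C^7$ and $\mathbb C^8$ are smooth. We do not use these results. For
$r=2$ we must lift data not known in advance to come from a degeneration, and in the
counterexamples we must exclude every degeneration of $\IP^r$ to $\IP(\g)$,
compatible with $\g$ or not.

\section{Limit linear series}

Throughout, $k$ is an algebraically closed field, $O:=k[[t]]$ and $K:=k((t))$. We
denote by $X$ a connected projective nodal curve over $k$ with smooth components
$X_1,\dots,X_n$, where $n\ge2$. Put $E:=\{1,\dots,n\}$. For $I\subseteq E$, let
$I^c$ be its complement and $e_I\in\ZZ^n$ its indicator vector, and set
$\one:=e_E$. For $c\in\QQ^n$ write $c(I):=\sum_{i\in I}c_i$.

Fix a regular smoothing $\X/O$ of $X$; it serves only to twist line bundles. Given
a line bundle $\L$ on $X$ and $v\in\ZZ^n$, set
$\L_v:=\L\ox\O_\X(-\sum v_iX_i)|_X$. Division by $t^{v_i}$ gives an identification
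\begin{equation}\label{eq:twist}
\L_v|_{X_i}=\L|_{X_i}\Big(\sum_{j\ne i}(v_i-v_j)\,X_i\cap X_j\Big).
\end{equation}
So we may view a section of $\L_v$ as a tuple $(s_1,\dots,s_n)$ of rational
sections of the $\L|_{X_i}$. Let $\pr_I$ be the operator that replaces the entries
outside $I$ by zero. Then $\Gamma(X,\L_{v+\one})=\Gamma(X,\L_v)$, and the natural map
$\L_{v+e_I}\to\L_v$ acts on sections as $\pr_{I^c}$.

\begin{defn}
An \emph{exact limit linear series} $\g$ on $X$ of degree $d$ and dimension $r$
consists of a line bundle $\L$ of degree $d$ and subspaces
$W_v\subseteq\Gamma(X,\L_v)$ of dimension $r+1$, for $v\in\ZZ^n$, such that
\begin{equation}\label{eq:exact}
W_{v+\one}=W_v\quad\text{and}\quad \pr_{I^c}(W_{v+e_I})=W_v\cap\Ker(\pr_I)
\quad\text{for all $v$ and $I$.}
\end{equation}
\end{defn}

For two components and one node this is the notion used in \cite{EO}. Only the
nonnegative bidegrees are recorded there, but they determine the others. We now
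isolate the linear algebra.

\begin{defn}\label{defn:net}
Let $V_1,\dots,V_n$ be vector spaces of dimension $r+1$. Put
$V_I:=\bigoplus_{i\in I}V_i$ and $V:=V_E$. A \emph{net of type $(n,r)$} is a family
$W$ of subspaces $W_v\subseteq V$ of dimension $r+1$, for $v\in\ZZ^n$, which satisfies
\eqref{eq:exact}, and for which there is an integer $C\ge0$ such that $W_v=V_i$
whenever $v_i-v_j>C$ for all $j\ne i$.
\end{defn}

Nets are exact linked nets in the sense of \cite{ESV}. They are also a block version
of the flocks of Bollen, Draisma and Pendavingh \cite{BDP}.

\begin{lemma}\label{lem:basic}
Let $W$ be a net and $u,v\in\ZZ^n$.
\begin{enumerate}
\item If $S$ is the set of $i$ for which $u_i-v_i$ is maximal, then
$\pr_S(W_v)\subseteq W_u$.
\item If $v_i-v_j>C$ for some $i$, then $\pr_j(W_v)=0$.
\item If $\emptyset\ne S\subsetneq E$ and $v_i-v_j>C+1$ for all $i\in S$ and
$j\notin S$, then $W_v=W_{v+e_{S^c}}\subseteq V_S$.
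\end{enumerate}
\end{lemma}

\begin{proof}
For (1), translate $u$ by a multiple of $\one$ so that the maximum is $0$. Then $u$ is
obtained from $v$ by subtracting vectors $e_j$, where $j$ takes exactly the values
in $S^c$, and \eqref{eq:exact} applies at each step. For (2), let $u$ agree with $v$
at $i$ and $j$ and be very negative elsewhere. Then
$\pr_{\{i,j\}}(W_v)\subseteq W_u=V_i$. In (3), both spaces lie in $V_S$ by (2), so
they are equal by \eqref{eq:exact}.
\end{proof}

The move $v\mapsto v+e_{S^c}$ in (3) decreases $\max v_i-\min v_i$, and some such
move is available unless this difference is at most $(n-1)(C+1)$. So these moves
carry every $v$ into a fixed set that is finite modulo $\one$. In particular, there
are only finitely many distinct spaces $W_v$.

\begin{prop}\label{prop:realize}
The spaces $W_v$ of an exact limit linear series form a net. Conversely, every net of
type $(n,r)$ arises from an exact limit linear series on $X$ of any sufficiently
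large degree.
\end{prop}

\begin{proof}
The intersection matrix of the $X_j$ with $j\ne i$ is nonsingular, so there is $u$
such that $\L_u$ has negative degree on all of them. Set $V_i:=W_u$; its elements
have zero entries away from $i$. The proof of Lemma \ref{lem:basic}(1) uses only
\eqref{eq:exact}. It shows that $W_v=V_i$ if $v_i-v_j\gg0$ for all $j\ne i$, and
that $\pr_i(W_v)\subseteq W_{v+ce_i}=V_i$ for any $v$ and $c\gg0$. Thus we have a net.

Conversely, let $D_i$ be the sum of the nodes on $X_i$. If $\L$ has large degree on each
component, we can embed each $V_i$ in $\Gamma(X_i,\L|_{X_i}(-(C+1)D_i))$. If
$\pr_i(W_v)\ne0$, then $v_i-v_j\ge-C$ for all $j$. By \eqref{eq:twist}, the elements
of $V_i$ are then sections of $\L_v|_{X_i}$ vanishing on $D_i$, so they extend by zero
to $X$. Hence $W_v\subseteq\Gamma(X,\L_v)$.
\end{proof}

\section{Abel maps and schemes of divisors}

\begin{defn}
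For a net $W$, let $\IP(W)\subseteq\prod_i\IP(V_i)$ be the closure, with its reduced
structure, of the set of points $([s_1],\dots,[s_n])$, where $s$ lies in some $W_v$
and has all entries nonzero. If $W$ is the net of $\g$, put $\IP(\g):=\IP(W)$.
\end{defn}

On a curve of compact type, the Abel map is defined on the symmetric product $S^d(X)$;
see \cite{CP,EO}. Its fiber over the class of $\L$ consists of the cycles
$\sum_i\div(s_i)$, where the $s_i$ are nonzero sections of the $\L_v|_{X_i}$ for some
$v$. The next lemma shows that our definition extends that of \cite{EO}.

\begin{lemma}
If $X$ is of compact type, then $\IP(\g)$ is isomorphic to the reduced closure, in
this fiber, of the set of cycles $\sum_i\div(s|_{X_i})$, where $s$ lies in some $W_v$
and vanishes identically on no component.
\end{lemma}

\begin{proof}
For $c\gg0$ we have $V_i\subseteq\Gamma(X_i,\L|_{X_i}(cD_i))$. Taking divisors and
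adding them gives maps
$$\textstyle\prod_i\IP(V_i)\hookrightarrow\prod_iS^{d_i}(X_i)\longrightarrow S^e(X)$$
for suitable $d_i$ and $e=\sum d_i$. Adding a fixed effective cycle is a closed
embedding of symmetric products. Now, the retraction $X\to X_i$ contracts the other
components to points, so the induced map $\prod_jS^{d_j}(X_j)\to S^e(X_i)$ is the
$i$th projection followed by the addition of a fixed cycle. Hence the second map
above is a closed embedding. By \eqref{eq:twist}, the composition sends the point
defined by $s\in W_v$ to $\sum_i\div(s|_{X_i})+c\sum_iD_i$.
\end{proof}

We call a projective $k$-scheme a \emph{flat degeneration of $\IP^r$} if it is the
special fiber of a flat proper $O$-scheme with geometric generic fiber $\IP^r$.
Consider the condition
\begin{equation}\label{eq:range}
n\le3,\quad\text{or}\quad r\le1,\quad\text{or}\quad r=2\text{ and }
n\le\begin{cases}8&\text{if }\operatorname{char}k\ne2,\\
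6&\text{if }\operatorname{char}k=2.\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $X$ have $n$ components, and let $r\ge0$.
\begin{enumerate}
\item For each exact limit linear series $\g$ of dimension $r$ on $X$, the reduced
scheme $\IP(\g)$ is connected and Cohen--Macaulay of pure dimension $r$. Its
multihomogeneous coordinate ring is Cohen--Macaulay, with Hilbert function
$\binom{m_1+\dots+m_n+r}{r}$ for all $m\in\NN^n$.
\item If \eqref{eq:range} holds, then each such $\IP(\g)$ is a flat degeneration of
$\IP^r$, and indeed of the diagonal in $(\IP^r)^n$.
\item If \eqref{eq:range} fails, then in each sufficiently large degree there is such
a $\g$ for which $\IP(\g)$ is not a flat degeneration of $\IP^r$.
\end{enumerate}
\end{thm}

By Proposition \ref{prop:realize}, this is a statement about nets. We divide its proof
among the next four sections, where the curve plays no role.

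\section{Hilbert functions}

Let $W$ be a net, and put $\rho_v(I):=\dim\pr_I(W_v)$. For disjoint $I$ and $J$,
\eqref{eq:exact} gives
\begin{equation}\label{eq:rho}
\rho_v(I\cup J)=\rho_v(I)+\dim\pr_J(W_v\cap V_{I^c})=\rho_v(I)+\rho_{v+e_I}(J).
\end{equation}
So there is a function $\gamma\colon\ZZ^n\to\ZZ$ with
$\gamma(v+e_I)-\gamma(v)=\rho_v(I)$ for all $v$ and $I$. This device comes from
\cite{BDP}. The following covering property is a weak form of the tiling theorems in
\cite{AE,ED}.

\begin{lemma}\label{lem:cover}
If $c\in\QQ_{\ge0}^n$ and $c(E)=r+1$, there is $v$ with $c(I)\le\rho_v(I)$ for all $I$.
\end{lemma}

\begin{proof}
The function $\gamma(v)-c\cdot v$ is invariant under translation by $\one$. It does not
increase under the moves of Lemma \ref{lem:basic}(3), since $\rho_v(S^c)=0$ there. So
it attains a minimum, at $v$ say. Now compare its values at $v$ and $v+e_I$.
\end{proof}

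Choose general bases $\cB_i=\{x_{i,0},\dots,x_{i,r}\}$ of the $V_i^*$. Put
$\cB_I:=\bigcup_{i\in I}\cB_i$ and $\cB:=\cB_E$. By Rado's theorem on independent
transversals \cite[\S11.2]{Ox}, for every $v$ the restrictions to $W_v$ of the elements
of a subset $A\subseteq\cB$ span a space of dimension
\begin{equation}\label{eq:rado}
\min_{I\subseteq E}\big(\rho_v(I)+\#(A\smallsetminus\cB_I)\big).
\end{equation}
Call the vector $a$ with $a_i=\#(A\cap\cB_i)$ the \emph{type} of $A$. If $a(E)=r+1$, it
follows that $A$ restricts to a basis of $W_v^*$ if and only if $a(I)\le\rho_v(I)$ for
all $I$.

\begin{prop}\label{prop:hilb}
Statement {\rm(1)} of Theorem \ref{main} holds for $P:=\IP(W)$, and
$H^q(P,\O(m))=0$ for $q>0$ and $m\in\NN^n$. Furthermore, a point
$([\xi_1],\dots,[\xi_n])$ lies in $P$ if and only if
\begin{equation}\label{eq:member}
W_u\cap(k\xi_1\oplus\dots\oplus k\xi_n)\ne0\quad\text{for every }u\in\ZZ^n.
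\end{equation}
\end{prop}

\begin{proof}
Let $P'$ be the closed set defined by \eqref{eq:member}. It contains $P$ by Lemma
\ref{lem:basic}(1). Let $J'\subseteq J$ be the ideals of $P'$ and $P$ in $k[\cB]$, and
fix a term order with $x_{i,0}<\dots<x_{i,r}$ for each $i$. For
$b\in\{0,\dots,r\}^n$ let $Z_b:=(x_{i,j}\,|\,j>b_i)$, the ideal of a product
$\prod\IP^{b_i}$. Put $Z:=\bigcap_{b(E)=r}Z_b$. We claim that
$\ini(J')=\ini(J)=Z$.

Take a monomial in $Z$, and let $j_i$ be the largest $j$ such that $x_{i,j}$ divides it,
or $0$ if there is none. Then $\sum j_i>r$, so there is $a\in\NN^n$ with $a_i\le j_i$
and $a(E)=r+1$. By Lemma \ref{lem:cover}, the $x_{i,j}$ with $j<a_i$ restrict to a
basis of $W_u^*$ for some $u$. Denoting contraction by $\iota$, consider the multilinear
form
$$f(\xi):=\bigwedge_{i:\,a_i>0}\iota_{\xi_i}
(x_{i,0}\wedge\dots\wedge x_{i,a_i-1}\wedge x_{i,j_i})\Big|_{W_u}
\in\textstyle\bigwedge^{r+1}W_u^*\cong k.$$
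The $i$th factor lies in $\bigwedge^{a_i}(\xi_i^\perp)$. At a point of $P'$, all the
spaces $\xi_i^\perp$ annihilate a common nonzero vector of $W_u$. So $f\in J'$. The
leading monomial of $f$ is $\prod_{a_i>0}x_{i,j_i}$, which divides the given one. Thus
$Z\subseteq\ini(J')\subseteq\ini(J)$.

Now let $b(E)=r$. Lemma \ref{lem:cover}, applied to $b+\one/n$, gives $v$ with
$\rho_v(I)\ge b(I)+1$ for each nonempty $I$. Apply \eqref{eq:rado} to sets of the types
$b+e_i$. It shows that, for general subspaces $U_i\subseteq V_i$ of codimension $b_i$,
the space $W_v\cap\bigoplus U_i$ is spanned by a vector with all entries nonzero. So a
general $\prod\IP(U_i)$ meets $P$. As $\dim P\le r$, the multidegree of $P$ indexed by
$b$ is positive. The same holds for $V(\ini(J))\subseteq V(Z)$, which has the same
Hilbert polynomial. The only component of $V(Z)$ contributing to this multidegree is
$V(Z_b)$. Hence $\ini(J)\subseteq Z_b$. This proves the claim, and so $P=P'$.

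The ring $k[\cB]/Z$ has the stated Hilbert function and is Cohen--Macaulay of dimension
$r+n$; see \cite[\S5]{Co} and the proofs of Theorem 2.1 and Corollary 2.6 in \cite{CS}.
The same is therefore true of $k[\cB]/J$. Thus $P$ is Cohen--Macaulay of pure dimension $r$.

Finally, let $Z'$ be the intersection of any nonempty family of ideals $Z_b$, and let
$m\in\NN^n$. Then $\O_{V(Z')}(m)$ has no higher cohomology, and its space of sections is
$(k[\cB]/Z')_m$. Indeed, this is clear for one ideal. It follows in general from the
Mayer--Vietoris sequence, by induction on the size of the family, because
$Z_b+\bigcap_{b'}Z_{b'}=\bigcap_{b'}Z_{\min(b,b')}$. Applying this to $Z$ and using
semicontinuity, we get the vanishing for $P$, and also $h^0(P,\O_P)=1$.
\end{proof}

\section{Limits of diagonals}

Let $\ol K$ be an algebraic closure of $K$, with valuation $\val$, valuation ring $R$
and maximal ideal $\m$. A \emph{diagonal} is a subspace $H\subseteq V\ox\ol K$ that
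projects isomorphically onto each $V_i\ox\ol K$. It is defined over a finite extension
of $K$, so $\IP(H)$ has a flat limit $\lim\IP(H)\subseteq\prod\IP(V_i)$. Let $t^v$ act on
$V_i\ox\ol K$ by $t^{v_i}$, and let $\ini_vH\subseteq V$ be the reduction of
$(t^{-v}H)\cap(V\ox R)$.

\begin{defn}
A net $W$ is \emph{smoothable} if there is a subspace $H\subseteq V\ox\ol K$ of dimension
$r+1$ with $\ini_vH=W_v$ for all $v\in\ZZ^n$. We then say that $H$ \emph{smooths} $W$.
\end{defn}

Such an $H$ is a diagonal, because each $V_i$ occurs among the $W_v$.

\begin{lemma}\label{lem:limit}
Let $W$ be a net and $H$ a diagonal.
\begin{enumerate}
\item If $H$ smooths $W$, then $\IP(W)=\lim\IP(H)$.
\item If $H$ is defined over $K$, then the spaces $\ini_vH$ form a net.
\item If $\IP(W)$ is a flat degeneration of $\IP^r$, then it is the flat limit of a diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
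For (1) we argue as in \cite[Thm.~5.2]{EO}. The elements of $W_v$ lift to $t^{-v}H$, so
the reduced scheme $\IP(W)$ lies in $\lim\IP(H)$. The two have the same Hilbert
polynomial by Proposition \ref{prop:hilb}, so they are equal.

For (2), put $\Lambda_v:=H\cap t^v(V\ox O)$. An element $s\in\Lambda_v$ lies in
$\Lambda_{v+e_I}$ if and only if $t^{-v}s$ reduces into $V_{I^c}$. This gives
\eqref{eq:exact}. The remaining condition holds because $H$ is a graph over each $V_i$.

For (3), the vanishing in Proposition \ref{prop:hilb} and Grothendieck's existence theorem
let us extend the line bundles $\O(e_i)$ to the total space of the degeneration, along with
their spaces of sections $V_i^*$. We get a map from the total space to
$\prod\IP(V_i\ox O)$. It is a closed embedding because it is one on the special fiber.
On the geometric generic fiber $\IP^r$ each of the bundles has an $(r+1)$-dimensional
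space of sections, so it is $\O(1)$, and the projection to each factor is an isomorphism.
\end{proof}

\begin{prop}\label{prop:small}
If $n\le3$ or $r\le1$, every net of type $(n,r)$ is smoothable.
\end{prop}

\begin{proof}
Grade $A:=O[z_1,\dots,z_n]/(z_1\cdots z_n-t)$ by $G:=\ZZ^n/\ZZ\one$, with
$\deg z_i=-e_i$. Each graded piece is free of rank $1$ over $O$. Put $\ol A:=A/tA$ and
$z_I:=\prod_{i\in I}z_i$. Then $M:=\bigoplus_{v\in G}W_v$ is a graded $\ol A$-module,
with $z_I$ acting as $\pr_{I^c}$. It is finitely generated by Lemma \ref{lem:basic}(3).
We first show that it has a graded free resolution of length at most $1$.

Call a graded $\ol A$-module $N$ \emph{exact} if $z_IN=\Ker(z_{I^c}|_N)$ for all $I$. Free
modules are exact, and so is $M$. Let $H_j(N)$ be the homology of the complex
$$\cdots\longrightarrow\bigoplus_{\#I=2}z_IN\longrightarrow\bigoplus_{\#I=1}z_IN
\longrightarrow N,$$
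where $N$ sits in degree $0$ and the maps are alternating sums of inclusions. We have
$H_j(\ol A)=0$ for $j>0$, since each monomial contributes the augmented chain complex of
the simplex on its support. Suppose that $0\to N'\to F\to N\to0$ is a short exact sequence
with $F$ free and $N$ exact. The $2$-periodic complexes given by $z_I$ and $z_{I^c}$
show that $N'$ is exact, and that $0\to z_IN'\to z_IF\to z_IN\to0$ is an exact sequence.
So we obtain a long exact sequence for the $H_j$.

We claim that $H_2(M)=0$. In degree $v$, the terms of the complex are sums of
intersections of the spaces $T_i:=W_v\cap\Ker(\pr_i)$, and $\bigcap_iT_i=0$. If $n=2$
there are no $2$-chains. If $n=3$, the three entries of a $2$-cycle agree up to sign, so
they lie in $\bigcap T_i$ and vanish. Suppose $r\le1$. If some $T_i$ equals $W_v$, the
complex is the cone of an identity map, hence acyclic. Otherwise each $T_i$ is zero or a
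line. The part of the complex in positive degrees is then a direct sum, over lines $T$, of
the shifted chain complexes of the simplices on $\{i\,|\,T_i=T\}$. This proves the claim.

Take minimal graded free covers $F_0\to M$, with kernel $M'$, and $F_1\to M'$, with kernel
$M''$. Then $H_0(M'')=H_1(M')=H_2(M)=0$. As $(z_1,\dots,z_n)$ is the unique maximal
homogeneous ideal of $\ol A$, Nakayama's lemma gives $M''=0$.

Now lift the injection $F_1\to F_0$ to a homogeneous map of free $A$-modules, and let
$\wt M$ be its cokernel. In each degree the lift is a map of finite free $O$-modules that is
injective modulo $t$. So $\wt M_v$ is free over $O$, with reduction $W_v$. After inverting
$t$, the $z_i$ are commuting isomorphisms. They identify the $\wt M_v$, for $v\in\ZZ^n$,
with lattices $\Lambda_v$ in a single $K$-vector space $H$. We have
$\Lambda_{v+e_I}\subseteq\Lambda_v$ and $\Lambda_{v+\one}=t\Lambda_v$, and the reduction
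maps $\pi_v\colon\Lambda_v\to W_v$ satisfy
$$\pi_{v+\one}(ts)=\pi_v(s)\quad\text{and}\quad
\pi_v|_{\Lambda_{v+e_I}}=\pr_{I^c}\circ\,\pi_{v+e_I}.$$
By Nakayama's lemma, the pair $(\Lambda_u,\pi_u)$ is the same for all $u$ with $u_i=0$ and
$u_j<-C$ for $j\ne i$. Lift this $\pi_u$ to an isomorphism
$g_i\colon\Lambda_u\to V_i\ox O$. For any $v$ and $s\in\Lambda_v$, the displayed formulas
show that $g_i(t^{-v_i}s)$ reduces to $\pr_i\pi_v(s)$. So if we embed $H$ in $V\ox K$ by
$(g_1,\dots,g_n)$, then $\ini_vH\supseteq W_v$. Equality holds by dimension.
\end{proof}

\section{Limit linear series of dimension two}

In this section we prove the following.

\begin{prop}\label{prop:plane}
A net of type $(n,2)$ is smoothable if $n\le6$, or if $n\le8$ and
$\operatorname{char}k\ne2$.
\end{prop}

The plan is to read off from the net the leading terms of the Pl\"ucker coordinates of a
smoothing, and then to construct a matrix with such minors, one column at a time. Write
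$\bigwedge^{r+1}V=\bigoplus_a\bigotimes_i\bigwedge^{a_i}V_i$, where $a\in\NN^n$ and
$a(E)=r+1$. The first lemma adapts to nets the correspondence between flocks and valuated
matroids in \cite{BDP,Pe}.

\begin{lemma}\label{lem:pluecker}
For each net $W$ there is $\Omega=\sum_at^{\nu_a}p_a$, with $\nu_a\in\ZZ$ and
$0\ne p_a\in\bigotimes_i\bigwedge^{a_i}V_i$, such that for every $v$ the element
$$\Omega_v:=\sum_at^{\nu_a-a\cdot v+\gamma(v)}p_a$$
has coefficients in $O$ and reduces to a generator of $\det W_v$.
\end{lemma}

\begin{proof}
Let $Q_v$ be the set of $a$ at which $\det W_v$ has a nonzero component. We have
$a(I)\le\rho_v(I)$ for $a\in Q_v$. By \eqref{eq:exact},
$$\pr_I(W_v)\oplus(W_v\cap V_{I^c})=(W_{v+e_I}\cap V_I)\oplus\pr_{I^c}(W_{v+e_I}).$$
Projection to the components with $a(I)=\rho_v(I)$ maps both $\det W_v$ and
$\det W_{v+e_I}$ isomorphically onto the determinant of this space. So there is an
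isomorphism $\theta_{v,I}\colon\det W_v\to\det W_{v+e_I}$ preserving these components.

Let $I$ and $J$ be disjoint. Choose a basis of $W_v^*$ with as many elements as possible
from $\cB_I$, and then from $\cB_J$. Its type $a$ lies in $Q_v$ and satisfies
$a(I)=\rho_v(I)$ and $a(I\cup J)=\rho_v(I\cup J)$, whence $a(J)=\rho_{v+e_I}(J)$ by
\eqref{eq:rho}. Looking at the $a$-component, we get
$\theta_{v+e_I,J}\theta_{v,I}=\theta_{v,I\cup J}$. So we may choose generators
$\omega_v=\sum_a\omega_{v,a}$ of the $\det W_v$ that correspond under all the $\theta_{v,I}$.

Let $a\in Q_v$. We claim that $\gamma(u)-a\cdot u\ge\gamma(v)-a\cdot v$ for all $u$, and that
$\omega_{u,a}=\omega_{v,a}$ if equality holds. Translating $u$ by a multiple of $\one$,
write $u-v=e_{I_1}+\dots+e_{I_q}$ with $I_1\supseteq\dots\supseteq I_q$. Put
$v^l:=v+e_{I_1}+\dots+e_{I_l}$. By Lemma \ref{lem:basic}(1),
$$\gamma(v^l)-\gamma(v^{l-1})=\rho_{v^{l-1}}(I_l)\ge\rho_v(I_l)\ge a(I_l).$$
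Summing gives the inequality. If equality holds, each $\theta_{v^{l-1},I_l}$ preserves the
$a$-component, and the claim follows.

Each $a$ lies in some $Q_v$, by Lemma \ref{lem:cover} and \eqref{eq:rado}. By the claim,
$a\in Q_v$ exactly when $v$ minimizes $\gamma(v)-a\cdot v$, and
$p_a:=\omega_{v,a}$ and $\nu_a:=a\cdot v-\gamma(v)$ are the same for all such $v$. Then
$\Omega_v$ reduces to $\omega_v$ for every $v$.
\end{proof}

\begin{defn}
A \emph{bracket system} on a finite set $B$ is an alternating function
$(x,y,z)\mapsto[xyz]\in\ol K$, nonzero on triples of distinct elements, such that for all
distinct $x,a,b,c,d$ the sum
$$[xab][xcd]-[xac][xbd]+[xad][xbc]$$
has valuation greater than the least valuation of its terms. We call this \emph{the
relation} $(x;a,b,c,d)$, and call a term of least valuation \emph{minimal}. Vectors
$\ell_x,\ell_y,\ell_z\in\ol K^3$ \emph{realize} a nonzero bracket $[xyz]$ if
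$\det(\ell_x,\ell_y,\ell_z)\in(1+\m)[xyz]$. A \emph{realization} is a family
$(\ell_x)_{x\in B}$ realizing all nonzero brackets.
\end{defn}

Put $\nu(xyz):=\val[xyz]$, which is $\infty$ if two arguments coincide. We will use three
observations repeatedly. First, each relation has at least two minimal terms, so a term is
minimal as soon as its valuation is at most that of one other term. Second, if five of the
six brackets in a relation are realized and the sixth lies in a minimal term, then the sixth
is realized as well, by the Pl\"ucker identity. Third, realizability is unaffected by
\emph{rescaling}, that is, by multiplying each $[xyz]$ by $\mu_x\mu_y\mu_z$ for given
$\mu_x\in\ol K^*$.

\begin{lemma}\label{lem:bracket}
Let $W$ be a net of type $(n,2)$. Then $[xyz]:=\langle x\wedge y\wedge z,\Omega\rangle$ is
a bracket system on $\cB$, and $\nu(xyz)$ depends only on the type of the triple
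$\{x,y,z\}$. If this system has a realization, then $W$ is smoothable.
\end{lemma}

\begin{proof}
A triple of type $a$ restricts to a basis of some $W_v^*$, so it pairs nontrivially with
$p_a$, and its bracket has valuation $\nu_a$. Given distinct $x,y_1,\dots,y_4$, apply Lemma
\ref{lem:cover} to half the type of the multiset $\{x,x,y_1,\dots,y_4\}$. For the resulting
$v$, formula \eqref{eq:rado} shows that the size of each submultiset is at most twice its
rank in $W_v^*$. By Edmonds's covering theorem \cite[\S11.3]{Ox}, a multiset with this
property is a union of two independent sets. Here these must be two bases, each containing
$x$. Now replace $\Omega$ by $\Omega_v$, which multiplies the three terms of
$(x;y_1,\dots,y_4)$ by the same power of $t$. The terms then lie in $O$ and one of them is a
unit. Their sum reduces to zero by the Pl\"ucker identity for $W_v$. So we have a bracket
system.

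Given a realization, let $H$ be the image of the map $\ol K^3\to V\ox\ol K$ whose coordinate
$x\in\cB$ is the linear form given by $\ell_x$. Suitably scaled, the Pl\"ucker vector of
$t^{-v}H$ has the same reduction as $\Omega_v$. So $H$ smooths $W$.
\end{proof}

The remaining lemmas concern an arbitrary bracket system on $B$.

\begin{lemma}\label{lem:reduce}
Suppose that $\nu(abc)=0$, and that $\min(\nu(xbc),\nu(axc),\nu(abx))=0$ for every other
$x$. Then $\nu\ge0$, and there are nonzero $\bar\ell_x\in k^3$ such that each $[xyz]$
reduces to $\det(\bar\ell_x,\bar\ell_y,\bar\ell_z)$.
\end{lemma}

\begin{proof}
By Cramer's rule there are vectors $\bar\ell_x$, necessarily nonzero, for which the assertions
hold for all triples containing two of $a,b,c$. The relation $(a;b,c,x,y)$ gives them for
$[axy]$, and likewise we get them for $[bxy]$ and $[cxy]$. For the remaining brackets $[xyz]$
we may assume that $\nu(xbc)=0$, and use $(x;b,c,y,z)$.
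\end{proof}

Fix $o\in B$ and put $B':=B\smallsetminus\{o\}$. For $x,y\in B'$ write $x\sim y$ if
$\nu(oxy)>0$. We say that the system is \emph{normalized at $o$} if $\nu\ge0$ and $\sim$ is
an equivalence relation. In that case, call a pair of distinct elements $x,y\in B'$
\emph{far} if $\nu(xyz')<\nu(oxy)$ for some $z'\in B'$; this forces $x\sim y$. For distinct
$x,y,z'\in B'$ and $z\not\sim x$, we have
\begin{equation}\label{eq:three}
\min\big(\nu(xyz)+\nu(oxz'),\ \nu(xzz')+\nu(oxy)\big)\le\nu(xyz').
\end{equation}
This is trivial if $z\in\{y,z'\}$, and follows from $(x;o,y,z,z')$ otherwise. Consequently,
\begin{equation}\label{eq:far}
\text{if $\{x,y\}$ is far, then $\nu(xyz)<\nu(oxy)$ for every $z\not\sim x$.}
\end{equation}

\begin{defn}
The element $o$ is \emph{blocked} if some rescaling of the system is normalized at $o$ and has
far pairs in three distinct equivalence classes.
\end{defn}

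In constructing line arrangements, it is well known that a line through at most two multiple
points can be added last. The next lemma is a valuative form of this fact.

\begin{lemma}\label{lem:extend}
If $\#B\ge4$ and $o$ is not blocked, then every realization on $B'$ extends to $B$.
\end{lemma}

\begin{proof}
For distinct $x,y\in B'$ put
$$\delta(x,y):=\min_{z\in B'\smallsetminus\{x,y\}}\big(\nu(xyz)-\nu(oxz)\big),\qquad
\Phi(x,y):=\delta(x,y)+\delta(y,x)-\nu(oxy).$$
Rescaling changes $\Phi$ by a constant. Choose $i,j\in B'$ minimizing $\Phi$, and let $i'$ and
$j'$ attain the minima defining $\delta(i,j)$ and $\delta(j,i)$. The bivectors
$\ell_i\wedge\ell_j$, $\ell_i\wedge\ell_{i'}$ and $\ell_j\wedge\ell_{j'}$ are independent, so we
may choose $\ell_o$ realizing $[oij]$, $[oii']$ and $[ojj']$. By the choice of $i'$, the term
$[iox][iji']$ is minimal in $(i;o,x,j,i')$. Hence every $[oix]$ is realized, and similarly so is
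every $[ojx]$.

Suppose that some $[oab]$ is not realized; then $a,b\notin\{i,j\}$. We show that $o$ is blocked.
Rescale so that $\nu(oij)=\nu(oia)=\nu(oja)=0$, and so that $\min(\nu(oix),\nu(ojx))=0$ for all
$x\in B'\smallsetminus\{i,j\}$. Rescaling $B'$ by $\mu$ and $o$ by $\mu^{-2}$ preserves these
conditions, so we may also arrange that $\min_{x\in B'}\nu(ijx)=0$. Lemma \ref{lem:reduce}
applies to $o,i,j$. The vectors $\bar\ell_x$ for $x\in B'$ span $k^3$, and none is proportional to
$\bar\ell_o$. So the system is normalized at $o$, and $i,j,a$ lie in distinct classes.

Put $\delta_x:=\min_y\delta(x,y)$. Thus $x$ lies in a far pair if and only if $\delta_x<0$. We
have $\delta(x,z)=\delta_x$ whenever $z\not\sim x$. Indeed, write
$\delta_x=\nu(xyz')-\nu(oxy)$. By \eqref{eq:three}, one of $\nu(xyz)-\nu(oxy)$ and
$\nu(xzz')-\nu(oxz')$ is at most $\delta_x$. It follows that $\Phi(x,z)=\delta_x+\delta_z$ for
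$x\not\sim z$. By the choice of $i$ and $j$, we get $\delta_i\le\delta_a$ and
$\delta_j\le\delta_a$. So it is enough to show that $\delta_a<0$.

Suppose instead that $a$ lies in no far pair. There are $c,c'\in B'$ with $\nu(acc')=0$, and
then $\nu(oac)=\nu(oac')=0$. The bracket $[oac]$ is realized: either $c\in\{i,j\}$, or
$[oac][oij]$ is minimal in $(o;a,c,i,j)$. Likewise $[oac']$ is realized, so $b\notin\{c,c'\}$.
Since $\nu(oab)\le\nu(abc)$, the term $[aob][acc']$ is minimal in $(a;o,b,c,c')$. Thus $[oab]$ is
realized, a contradiction.
\end{proof}

\begin{lemma}\label{lem:clone}
Suppose there is $o'\in B'$ such that $\nu(o'xy)-\nu(oxy)$ is the same for all distinct
$x,y\in B'\smallsetminus\{o'\}$. Then $o$ is not blocked.
\end{lemma}

\begin{proof}
The hypothesis survives rescaling. Suppose the system is normalized at $o$, with far pairs in
three classes. Two of these classes do not contain $o'$. Taking for $\{x,y\}$ a far pair in one of
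them, we see from \eqref{eq:far} that the common difference is negative. Taking $x$ in one and
$y$ in the other, we see that it equals $\nu(o'xy)\ge0$.
\end{proof}

Call a triple $T\subseteq B$ \emph{split} if its bracket lies in no minimal term of any relation.
This is invariant under rescaling. If $\#B\ge5$, two split triples share at most one element, as
otherwise their brackets would lie in two different terms of one relation.

\begin{lemma}\label{lem:split}
Suppose that the system is normalized at $o$ and has at least three classes. Let $\{a,b\}$ be a far
pair, and $A$ its class.
\begin{enumerate}
\item No triple $\{a,b,z\}$ with $z\in B'\smallsetminus A$ is split.
\item If $\#A\le3$ and $A$ contains no other far pair, then $\{o,a,b\}$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $u\in B'\smallsetminus A$ different from $z$. By \eqref{eq:far},
$\nu(abz)+\nu(aou)<\nu(abo)+\nu(azu)$, so $[abz][aou]$ is minimal in $(a;b,z,o,u)$.

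For (2), let $u,u'\notin\{o,a,b\}$ be distinct. We may assume that $u\notin A$. Then
$\nu(abu)<\nu(oab)$, and $\nu(aou')\le\nu(auu')$ because $\{a,u'\}$ is not far. So
$[aob][auu']$ is not minimal in $(a;o,b,u,u')$. The same holds with $a$ and $b$ exchanged. For the
relation $(o;a,b,u,u')$ it suffices to show that
$$\min(\nu(oau'),\nu(obu'))<\nu(oab).$$
This is clear if $u'\notin A$. If $u'\in A$, the left side is at most
$\min(\nu(au'u),\nu(bu'u))$, as neither $\{a,u'\}$ nor $\{b,u'\}$ is far. By the relation
$(u;o,a,b,u')$, this is at most $\nu(abu)$, which is less than $\nu(oab)$.
\end{proof}

\begin{lemma}\label{lem:config}
If $4\le\#B\le8$ and all elements are blocked, then $\#B\ge7$, and each element lies in exactly
three split triples.
\end{lemma}

\begin{proof}
Let $o\in B$. Its three classes with far pairs have sizes $2,2,2$ or $2,2,3$, so $\#B\ge7$. By Lemma
\ref{lem:split}(2), each such class of size $2$ forms a split triple with $o$. So $o$ lies in at
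least two split triples, and it cannot lie in four. If it lies in only two, then $\#B=8$, and the third
class is the complement $A_o$ of their union. This class contains at least two far pairs, by Lemma
\ref{lem:split}(2). Hence, by Lemma \ref{lem:split}(1):
\begin{equation}\label{eq:star}
\text{at most one pair in $A_o$ forms a split triple with an element outside $A_o$.}
\end{equation}

Suppose this happens, with split triples $\{o,d,e\}$ and $\{o,f,g\}$, and $A_o=\{a,b,c\}$. A split
triple meeting $A_o$ in a single element contains one of the pairs $df$, $dg$, $ef$, $eg$, and each
of these pairs can be used only once.

If $A_o$ is split, then each of $a,b,c$ uses at least one of the four pairs, so one of them uses
exactly one. Say the split triples through $a$ are $\{a,b,c\}$ and $\{a,d,f\}$. Then
$A_a=\{o,e,g\}$, and the triples $\{o,d,e\}$ and $\{o,f,g\}$ contradict \eqref{eq:star} for $a$.

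If $A_o$ is not split, then by \eqref{eq:star} at most one split triple contains two of its elements.
We may assume that no such triple contains $a$. So $a$ uses two disjoint pairs, say $df$ and $eg$.
As $b$ and $c$ lie in at least two split triples each, one of them uses $dg$, the other uses $ef$, and
$\{b,c,z\}$ is split for some $z\in\{d,e,f,g\}$. This last triple shares two elements with one of
the previous two, a contradiction.
\end{proof}

\begin{lemma}\label{lem:eight}
A bracket system on $B$ has a realization if $\#B\le6$, or if $\#B\le8$ and
$\operatorname{char}k\ne2$.
\end{lemma}

\begin{proof}
This is clear for $\#B\le3$. By induction and Lemma \ref{lem:extend}, we may assume that all
elements are blocked. By Lemma \ref{lem:config}, the split triples then form a configuration $7_3$ or
$8_3$. There is only one of each \cite[\S2.1]{Gr}: the Fano plane, and the M\"obius--Kantor
configuration of the triples $\{i,i+1,i+3\}$ in $\ZZ/8\ZZ$.

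Choose four elements containing no split triple: the complement of a line in the first case, and
$\{0,2,4,6\}$ in the second. Rescale so that their four brackets are units and Lemma
\ref{lem:reduce} applies. The four corresponding points $\bar\ell_x$ of $\IP^2$ are in general
position. Every split triple $T$ is collinear. Indeed, two of the four elements, say $u$ and $u'$, lie
outside $T$. If $\nu(T)=0$, then $\nu(xuu')=0$ for some $x\in T$, so the bracket of $T$ lies in a
term of valuation $0$, which is minimal.

In the Fano case, it follows that the three diagonal points of a quadrangle are collinear. So
$\operatorname{char}k=2$, which is excluded.

In the second case, after a change of coordinates and rescaling by constants,
$\bar\ell_0,\bar\ell_2,\bar\ell_4$ is the standard basis and $\bar\ell_6=(1,1,1)$. Then
$\bar\ell_1=(0,\alpha,\beta)$. Intersecting lines, we find in turn that
$\bar\ell_3,\bar\ell_5,\bar\ell_7$ are proportional to $(\alpha,\alpha,\beta)$,
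$(\alpha,\beta,\beta)$ and $(\alpha,\beta,0)$. The triple $\{6,7,1\}$ gives
$\alpha^2-\alpha\beta+\beta^2=0$. So we may assume that
$$\bar\ell_1=(0,1,\zeta),\quad\bar\ell_3=(1,1,\zeta),\quad\bar\ell_5=(1,\zeta,\zeta),\quad
\bar\ell_7=(1,\zeta,0),\qquad\zeta^2-\zeta+1=0.$$
As $\zeta\ne0,1$, the eight points are distinct.

Only the split triples are collinear. To see this, note that each point is joined by split triples to
all the others but one. A further collinear triple would thus give a line containing a split triple $T$
and a fourth point. This point is joined to two points of $T$, which puts two more points on the line.
Each remaining point lies in a split triple with two of these six. So all eight points would be
collinear, which is false. It follows that any lifts $\ell_x\in R^3$ of the $\bar\ell_x$ realize the
brackets of all nonsplit triples.

For the split triples, take $\ell_x=\bar\ell_x$ for even $x$, and
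$$\ell_1=([124],1,z),\quad\ell_3=(1-[346],1,z_3),\quad\ell_5=(1,y_5,z_5),\quad
\ell_7=(1,y_7,[702]).$$
This realizes $[124]$, $[346]$ and $[702]$. Four more brackets are realized by imposing
$$z_3-z=[013],\quad z_3-(1-[346])z_5=[235],\quad y_5-z_5=[560],\quad y_7-y_5=[457].$$
These equations express $z_3,z_5,y_5,y_7$ as linear polynomials in $R[z]$, each reducing to $z$. The
last condition, $\det(\ell_6,\ell_7,\ell_1)=[671]$, becomes a quadratic equation over $R$ reducing to
$z^2-z+1=0$. Since $\ol K$ is algebraically closed, it has a root in $R$ reducing to $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
By Proposition \ref{prop:small} we may assume that $n\ge4$. Consider the bracket system of Lemma
\ref{lem:bracket}. By Lemma \ref{lem:eight}, it has a realization on
$\{x_{1,0},\dots,x_{n,0}\}$. Adjoin the other elements of $\cB$ one at a time. When $o=x_{i,j}$ is
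adjoined, it is not blocked, by Lemma \ref{lem:clone} with $o'=x_{i,0}$. So the realization extends at
each step by Lemma \ref{lem:extend}, and Lemma \ref{lem:bracket} finishes the proof.
\end{proof}

\section{Obstructions to degeneration}

We now build nets that violate an incidence theorem to first order. Let $F$ be a vector space of
dimension $r+1\ge3$, let $\Pi\subseteq F$ be a subspace of dimension $3$, and let
$N_1,\dots,N_n$ be distinct $2$-dimensional subspaces of $\Pi$. We think of the $N_i$ as lines in a
plane. Put $N_I:=\bigcap_{i\in I}N_i$ and $V_i:=(F/N_i)\oplus N_i$. Choose maps
$c_i\colon N_i\to F/N_i$ that commute with scalar multiplication but need not be additive.

For $v\in\ZZ^n$, let $I(v)$ be the set of indices where $v$ attains its maximum, and $J(v)$ the set
where it is one less than its maximum. Let $W_v$ consist of the vectors with entries
\begin{equation}\label{eq:construct}
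\begin{cases}(w'+c_i(w),\,w)&\text{for }i\in I(v),\\ (w,\,0)&\text{for }i\in J(v),\\
0&\text{otherwise,}\end{cases}
\qquad\text{where }w\in N_{I(v)},\ w'\in F.
\end{equation}
Here and below, first coordinates are read modulo $N_i$.

\begin{lemma}
The $W_v$ form a net of type $(n,r)$.
\end{lemma}

\begin{proof}
Write $I:=I(v)$ and $J:=J(v)$. If $\#I=1$, then $c_i(w)$ can be absorbed in $w'$. Otherwise
$\dim N_I\le1$, and the $c_i$ are linear on $N_I$. Either way, $W_v$ is the image of a linear map on
$N_I\oplus F$ with kernel $0\oplus N_I$, so it is a subspace of dimension $r+1$. We may take $C=1$.

Let $S\subseteq E$ and $u:=v+e_S$. If $S$ meets $I$, then $I(u)=I\cap S$ and
$J(u)\smallsetminus S=I\smallsetminus S$. Both $W_v\cap V_{S^c}$ and $\pr_{S^c}(W_u)$ then consist of
the vectors with entries $(w,0)$ on $I\smallsetminus S$ and zero elsewhere, for $w\in N_{I\cap S}$. If
$S$ does not meet $I$, then $I(u)=I\cup(J\cap S)$ and $J(u)\smallsetminus S=J\smallsetminus S$. Both
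spaces then consist of the vectors \eqref{eq:construct} with $w\in N_{I(u)}$.
\end{proof}

We use three arrangements, each with a set of \emph{marked} points.
\begin{enumerate}
\item[(A)] $r\ge3$ and $n=4$. Take four lines in general position in the plane, and mark their six
points of intersection.
\item[(B)] $r=2$ and $n=9$. Fix $q\in k^*$ with $q^2\ne1$, and take the lines $y=q^iz$, $z=q^jx$ and
$x=q^{l-6}y$ for $i,j,l\in\{1,2,3\}$. Mark the three coordinate points, and the six triple points
given by the permutations $(i,j,l)$ of $(1,2,3)$.
\item[(C)] $r=2$, $n=7$ and $\operatorname{char}k=2$. Take the seven lines defined over $\mathbb F_2$,
and mark the seven points defined over $\mathbb F_2$.
\end{enumerate}
The underlying incidence theorems are the classical ones that make the V\'amos and non-Pappus matroids
nonrepresentable, and the non-Fano matroid nonrepresentable in characteristic $2$. In each case, number
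the lines so that $N_1,\dots,N_4$ are in general position. Single out one marked point $kw_0$, not a
coordinate point in (B), and one line $N_{i_0}$ through it. Choose $c_{i_0}(w_0)$ outside
$\Pi/N_{i_0}$ in case (A), and nonzero in cases (B) and (C). Let $c_{i_0}$ vanish off $kw_0$, and let
the other $c_i$ be zero.

\begin{prop}\label{prop:counter}
For each of these nets, $\IP(W)$ is not the support of the flat limit of a diagonal.
\end{prop}

\begin{proof}
Choose $\lambda_i\in F^*$ with $\Pi\cap\Ker\lambda_i=N_i$. In case (A) we can and do arrange that
$\sum\lambda_i=0$. Write the coordinates of a point of $\IP(W)$ as $[y_i:w_i]$, with $y_i\in F/N_i$
and $w_i\in N_i$. Let $I\ne\emptyset$. By \eqref{eq:member} for $u=2e_I$, there are $w\in N_I$,
$w'\in F$ and scalars $\mu_i$, not all zero, such that
\begin{equation}\label{eq:point}
\mu_i(y_i,w_i)=(w'+c_i(w),\,w)\quad\text{for all }i\in I.
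\end{equation}
In particular, for $i\ne j$:
\begin{equation}\label{eq:pair}
\text{if $w_i\ne0$ and $\lambda_j(y_j)=0$, then each of $w_i$ and $w_j$ spans $N_i\cap N_j$.}
\end{equation}
Indeed, take $I=\{i,j\}$. If $w=0$, then $\mu_i=0$, so $w'\in N_i\cap\Ker\lambda_j\subseteq N_j$, and
then $\mu_j=0$ too. So $w\ne0$.

Suppose that $\IP(W)$ is the support of $\lim\IP(H)$. Replacing $K$ by a finite extension and $t$ by a
uniformizer, we may regard $H$ as a $K$-vector space with isomorphisms
$$g_i=(\varphi_i,\psi_i)\colon H\longrightarrow\big((F/N_i)\ox K\big)\oplus(N_i\ox K).$$
We are free to multiply the $g_i$ by scalars. Each nonzero $s\in H$ specializes to a point of $\IP(W)$.
Put $\wt N_i:=\Ker\varphi_i$. We reach a contradiction in four steps.

\smallskip\noindent\emph{Step 1. After scaling the $g_i$, there are a lattice $\Lambda\subseteq H$ and an
identification $\Lambda/t\Lambda=F$ such that each $g_i$ maps $\Lambda$ into $V_i\ox O$, with
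$\varphi_i$ reducing to the quotient map and $\psi_i$ to zero.}

Consider first case (A). The space $W_0$ is the image of $F$ in $\bigoplus(F/N_i\oplus0)$. Fix a nonzero
$\eta\in F^*$ vanishing on $\Pi$. The map $\IP(F)\dashrightarrow\prod\IP(F/N_i)$ is injective where
$\eta\ne0$, so the closure $P_0\subseteq\IP(W)$ of its image has dimension $r$. By Lemma
\ref{lem:limit}(1) and (2), $P_0$ is the closure of the image of $\IP(\ini_vH)$ for some $v$. Scaling,
we may assume that $v=0$. Put $\Lambda:=H\cap(V\ox O)$ and $W':=\ini_0H\subseteq\bigoplus F/N_i$.

The function $\sum_i\lambda_i(y_i)/\eta(y_i)$ vanishes on $P_0$, hence on $W'$. Group the indices by
proportionality of the nonzero linear forms $\eta(y_i)$ on $W'$. The partial sum over one group $I$ can
have a pole only along one hyperplane, where the other terms have none. So it is constant. This forces
$\sum_{i\in I}\lambda_i$ to vanish on $\Pi$, so $I=E$. After scaling the $g_i$ by constants, the forms
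$\eta(y_i)$ thus coincide on $W'$. For any $\eta'\in F^*$ vanishing on $\Pi$, the ratio
$\eta'(y_i)/\eta(y_i)$ is independent of $i$ on $P_0$. So on $W'$ the $y_i$ have the same image in
$F/\Pi$, and $\sum\lambda_i(y_i)=0$. These conditions define a space of dimension $(r-2)+3$, namely
$W_0$. Hence $W'=W_0\cong F$, as required.

Now consider cases (B) and (C). Let $i\ne j$ and $0\ne s\in\wt N_i\cap\wt N_j$. The specialization of
$s$ has $y_i=y_j=0$, so $w_i$ spans $N_i\cap N_j$ by \eqref{eq:pair}. If
$N_i\cap N_j\not\subseteq N_l$, then \eqref{eq:pair} for $l$ and $i$ gives $w_l=0$; that is,
\begin{equation}\label{eq:off}
\val\varphi_l(s)<\val\psi_l(s).
\end{equation}
In particular, $\wt N_1,\dots,\wt N_4$ are in general position. Identify $H$ with $F\ox K$ so that
$\wt N_i=N_i\ox K$ for $i\le4$, and put $\Lambda:=F\ox O$. Recall that an element of
$\mathrm{GL}_2(K)$ which preserves the reductions of three points of $\IP^1(K)$ with distinct reductions
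is a scalar multiple of a matrix congruent to the identity. This applies to $\psi_i|_{\wt N_i}$ for
$i\le4$. Hence $\wt N_i\cap\wt N_j$ reduces to $N_i\cap N_j$ for all $i\le4$ and $j\ne i$. As no three
of $N_1,\dots,N_4$ are concurrent, it follows that every $\wt N_l$ reduces to $N_l$. Scale $g_l$ so that
$\varphi_l$ reduces to the quotient map. The vertices of the quadrilateral $N_1,\dots,N_4$ that lie off
$N_l$ span $F$, so \eqref{eq:off} shows that $\psi_l(\Lambda)\subseteq N_l\ox tO$.

\smallskip\noindent\emph{Step 2. There are nonzero $\beta_i\in tO$ with the following property. Let
$s\in\Lambda$ have nonzero reduction $\bar s\in N_i$, and let $y\in F/N_i$. Then the $i$th coordinate of
the specialization of $s$ is $[y:\bar s]$ if and only if $\varphi_i(s)\equiv\beta_iy$ modulo $t\beta_i$.}

For $j\ne i$, choose a primitive $s\in\wt N_i\cap\Lambda$ with $\lambda_j\varphi_j(s)=0$. Then $\bar s$
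spans $N_i\cap N_j$, and by \eqref{eq:pair} so does the leading coefficient of $\psi_i(s)$. There are at
least three distinct points $N_i\cap N_j$ on $N_i$. By the fact just recalled, there is $\beta_i$ such
that $\psi_i(s)\equiv\beta_i\bar s$ modulo $t\beta_i$ for all $s\in\wt N_i\cap\Lambda$. By Step 1,
$b_i:=\val\beta_i\ge1$. Now let $s$ be as in the statement, and $e:=\val\varphi_i(s)\ge1$. Then
$s\in(\wt N_i\cap\Lambda)+t^e\Lambda$, so $\psi_i(s)\equiv\beta_i\bar s$ modulo $t^{\min(e,b_i)+1}$. If
$e<b_i$, the specialization has $w_i=0$. Otherwise $g_i(s)/\beta_i$ is integral, and its second entry
reduces to $\bar s$. The statement follows.

\smallskip\noindent\emph{Step 3. The $b_i$ have a common value $b$. For each marked point other than
$kw_0$, there is a primitive $s_0\in\Lambda$ with $\varphi_l(s_0)\equiv0$ modulo $t^{b+1}$ for all lines
$N_l$ through that point. For $kw_0$ there is no such vector.}

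Let $kp\ne kw_0$ be a marked point, $I$ the set of indices of the lines through it, and $i,j\in I$
distinct. Put $h:=j$ in case (A), and let $h$ be the third element of $I$ otherwise. Then
$N_i\cap\Ker\lambda_h=kp$ and $\Ker\lambda_h\not\subseteq N_j$. Lift $p$ to $s_0\in\wt N_i\cap\Lambda$
with $\lambda_h\varphi_h(s_0)=0$. Take any $\sigma\in\Lambda$ with $\lambda_h\varphi_h(\sigma)=0$, and
specialize $s_0+\beta_i\sigma$. We have $\lambda_h(y_h)=0$, and by Step 2 we may take
$(y_i,w_i)=(\bar\sigma,p)$. In \eqref{eq:point} we thus have $w=\mu_ip$ and
$w'-\mu_i\bar\sigma\in N_i\cap\Ker\lambda_h=kp$. So $\mu_l(y_l,w_l)=\mu_i(\bar\sigma,p)$ for all
$l\in I$, and hence $\mu_i\ne0$. By Step 2,
$$\varphi_l(s_0)+\beta_i\varphi_l(\sigma)\equiv\beta_l\,(\bar\sigma\bmod N_l)\pmod{t\beta_l}
\qquad\text{for all }l\in I.$$
Taking $\sigma=0$, we get $\varphi_l(s_0)\equiv0$ modulo $t\beta_l$. Then taking $l=j$ and
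$\bar\sigma\notin N_j$, we get $b_i=b_j$. The marked points other than $kw_0$ connect all the lines, so
the first two assertions follow.

Now let $I$ index the lines through $kw_0$. A primitive vector as in the statement would specialize to a
point with $i$th coordinate $[0:w_0]$ for all $i\in I$. By \eqref{eq:point}, a single vector of $F$ would
then represent $c_i(w_0)$ for all $i\in I$. It would lie in $N_{I\smallsetminus\{i_0\}}$, which is
contained in $\Pi$ in case (A) and equals $kw_0$ otherwise. This contradicts the choice of $c_{i_0}(w_0)$.

\smallskip\noindent\emph{Step 4. The incidence theorems.}

The $\wt N_i$ define direct summands $N_i'$ of rank $2$ in $\Lambda/t^{b+1}\Lambda$, lifting the $N_i$.
Say that some of them \emph{meet} if they contain a common primitive vector. By Step 3, the lifts of the
lines through a marked point meet for every marked point but one. We show that this is impossible.

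In case (A), let the exceptional point be $N_3\cap N_4$. The vectors in which $N_1',N_2',N_3'$ meet
pairwise span a summand of rank $3$ containing these three. It also contains $N_4'$, which is spanned by
the vectors in which it meets $N_1'$ and $N_2'$. In this summand, $N_3'$ and $N_4'$ are cut out by two
linear forms with independent reductions, so they meet.

In case (B), use as a basis the common vectors over the three coordinate points. The $N_i'$ then have
equations $y=\alpha_iz$, $z=\alpha_j'x$ and $x=\alpha_l''y$, with unit coefficients. Three of them, one of
each kind, meet if and only if $\alpha_i\alpha_j'\alpha_l''=1$. The product of these expressions over the
even permutations $(i,j,l)$ equals the product over the odd ones. So five of the six conditions imply the
last.

In case (C), choose coordinates in which the lifts of the four lines missing $kw_0$ are given by $x$, $y$,
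$z$ and $x+y+z$. Each of the other three lifts contains two opposite vertices of this quadrilateral, so
they are given by $x+y$, $y+z$ and $x+z$. As the characteristic is $2$, they meet in $(1,1,1)$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Proposition \ref{prop:hilb}. Part (2) follows from Propositions \ref{prop:small}
and \ref{prop:plane} and Lemma \ref{lem:limit}(1).

If \eqref{eq:range} fails, one of (A), (B), (C) gives a net $W^0$ of type $(n_0,r)$ with $n_0\le n$. Add
$n-n_0$ further lines, with $c_i=0$, to get a net $W$ of type $(n,r)$. Each $W^0_u$ equals $W_v$, where $v$
extends $u$ by very negative entries. By \eqref{eq:member}, the projection of $\IP(W)$ to the first $n_0$
factors lies in $\IP(W^0)$. The two have the same Hilbert function by Proposition \ref{prop:hilb}, so they
are equal. Diagonals project to diagonals, so Proposition \ref{prop:counter} shows that $\IP(W)$ is not the
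support of the flat limit of a diagonal. Part (3) now follows from Lemma \ref{lem:limit}(3) and Proposition
\ref{prop:realize}.
\end{proof}

\section{Linked projective spaces and further discussion}

A net $W$ is a representation of the quiver with vertex set $G=\ZZ^n/\ZZ\one$ and arrows $v+e_i\to v$. Its
\emph{linked projective space} $\LP(W)$ is the scheme of families of lines $L_v\subseteq W_v$ preserved by
the maps \cite{ESV}. Let $\Sigma\subseteq G$ be the minimum generating set, that is, the smallest set such
that every $W_v$ is the image of some $W_u$ with $u\in\Sigma$ along a path. Then $\LP(W)$ is a closed
subscheme of $\prod_{u\in\Sigma}\IP(W_u)$. The main theorem of \cite{DEV} says that it has the multivariate
Hilbert polynomial of the diagonal.

\begin{cor}\label{cor:LP}
The scheme $\LP(W)$ is the flat limit of a diagonal in $\prod_{u\in\Sigma}\IP(W_u)$ for every net $W$ of type
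$(n,r)$ if and only if \eqref{eq:range} holds.
\end{cor}

\begin{proof}
If \eqref{eq:range} holds, some $H$ smooths $W$. The lattices $H\cap t^v(V\ox R)$ and their inclusions lift
the representation $W$. The closure of $\IP(H)$ in the product of their projectivizations satisfies the
equations saying that the maps preserve the lines. So its special fiber is a closed subscheme of $\LP(W)$,
and equality holds by the theorem of \cite{DEV}.

Conversely, $\Sigma$ contains for each $i$ a vertex $u$ such that $\pr_i\colon W_u\to V_i$ is an isomorphism.
This gives a map $\prod_{u\in\Sigma}\IP(W_u)\to\prod_i\IP(V_i)$ taking diagonals to diagonals. We claim that it
maps $\LP(W)$ onto $\IP(W)$. If $(L_v)$ maps to $([\xi_i])$, then $L_v=k\xi_i$ whenever $v_i-v_j\gg0$ for all
$j\ne i$. Hence $\pr_i(L_v)\subseteq k\xi_i$ for all $v$, and \eqref{eq:member} holds. On the other hand, if
$s\in W_v$ has all entries nonzero, the lines $k\pr_S(s)\subseteq W_u$ given by Lemma \ref{lem:basic}(1) form
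a point of $\LP(W)$ over $([s_i])$. This proves the claim. Thus, if $\LP(W)$ is the flat limit of a diagonal,
then $\IP(W)$ is the support of one. When \eqref{eq:range} fails, we saw in the proof of Theorem \ref{main} that
this is false for some $W$.
\end{proof}

The smallest counterexample to the question of \cite{DEV} obtained here is case (A) with $r=3$. It is a net of
$4$-dimensional spaces with $n=4$, and it exists in every characteristic. By Proposition \ref{prop:realize}, it
comes from an exact limit linear series on a chain of four rational curves.

We end with three comments on the scope of the results. The positive half of Corollary \ref{cor:LP} concerns nets
as in Definition \ref{defn:net}, which are exactly those of exact limit linear series; we make no claim for
representations whose maps commute only up to scalars. Our degenerations are over $k[[t]]$, and case (C) uses this,
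since Step 4 needs $2=0$ in the base. Finally, the series in Theorem \ref{main}(3) have large degree and base points
at the nodes. We have not determined the least degree in which such a series exists on a given curve.

\end{document}
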